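\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\AN}{\mathcal{A}_n}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Strong generators of the permutation orbifolds $\HH(n)^{S_n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $S_n$-orbifold of the rank $n$ Heisenberg vertex algebra for all $n$. We prove that the largest conformal weight in a minimal strong generating set lies between $\lfloor (6n+2)/5\rfloor$ and $9n+22$. So it grows linearly in $n$, like the degrees of the basic symmetric polynomials, but at a strictly larger rate. The proofs use free fermions and Rankin's theorem on products of Eisenstein series.
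\end{abstract}

\maketitle

\section{Introduction}

Permuting the factors in a tensor power of a vertex operator algebra $V$ gives the permutation orbifold $(V^{\otimes n})^{S_n}$. One of the first things to ask about this algebra is its type, that is, the list of conformal weights in a minimal strong generating set. Let $\HH$ be the rank one Heisenberg vertex algebra and let $\HH(n)=\HH^{\otimes n}$. The orbifold $\HH(2)^{S_2}$ is of type $(1,2,4)$; see \cite{DN}. Milas, Penn and Shao \cite{MPS} proved that $\HH(3)^{S_3}$ is of type $(1,2,3,4,5,6^2)$, and pointed out the difficulty of the problem for general $n$.

Similar computations have been made for two and three copies of the Virasoro algebra \cite{MPSa1,MPSa2} and for two copies of certain $W$-algebras \cite{MP}. Linshaw \cite{L1,L2} showed that $\HH(n)^G$ is strongly finitely generated for every reductive group $G$, and Riesen \cite{Ri} recently proved strong finite generation for finite orbifolds of all simple, strongly finitely generated vertex algebras with a connected grading. In physics, the large $n$ limit of $\HH(n)^{S_n}$ underlies the higher spin square \cite{GG}, and its truncation at finite $n$ is discussed in \cite{Sh}. We know of no earlier explicit bound on the weights of the generators that holds for all $n$.

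Write $g_n(w)$ for the number of generators of weight $w$ in a minimal strong generating set of $\HH(n)^{S_n}$, and $\beta_n$ for the largest $w$ with $g_n(w)\neq0$. We prove two main results, which together give
\begin{equation}\label{main}
\Big\lfloor \frac{6n+2}{5}\Big\rfloor\ \le\ \beta_n\ \le\ 9n+22\qquad(n\geq1).
\end{equation}
The first (Theorem \ref{upper}) provides an explicit strong generating set in weights at most $9n+22$. The second (Theorem \ref{lower}) shows that every weight up to $(6n+2)/5$ occurs. Since $\CC[x_1,\dots,x_n]^{S_n}$ is generated in degrees at most $n$, one might expect that $\beta_n/n\to1$. This is false. We do not determine the full type of $\HH(n)^{S_n}$, and we do not claim that either constant in \eqref{main} is optimal. For $n=3$ the result of \cite{MPS} is more precise.

The upper bound occupies Sections 3--5. We first remove generators that involve few fermions, using the $W$-algebra of $\mathfrak{gl}_n$ and Nahm's estimate for fusion products \cite{N}. The grading by fermion number also appears in \cite{GG,Sh}. We then show that the only obstructions to removing the remaining generators come from torus one-point functions \cite{Z,DMN}, and we control these by Rankin's theorem. Bounding the degree of a correlation function when a group of points is translated is also a step in \cite{Ri}. The lower bound is proved in Section 6, using only Section 2 and the first part of Section 3.

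\section{Generators of the $S_n$-orbifold and linear functionals}

We have $\HH=\CC[\alpha(-1),\alpha(-2),\dots]\vac$ with $[\alpha(i),\alpha(j)]=i\delta_{i+j,0}$. We write $\alpha=\alpha(-1)\vac$, $Y(u,z)=\sum u_kz^{-k-1}$, and $T$ for the translation operator. The \emph{degree} of a monomial is its number of factors. All functionals belong to graded duals. Put $\AN=\HH(n)^{S_n}$.

For a graded vertex algebra $V=\CC\vac\oplus V_+$ let
\[
C(V)=TV+\operatorname{span}\{u_{-1}v\mid u,v\in V_+\}.
\]
A set of homogeneous vectors of $V_+$ strongly generates $V$ if and only if it spans $V_+/C(V)$ (see \cite{Li1}). So $g_n(w)$ is the dimension of the weight $w$ part of $(\AN)_+/C(\AN)$.

For $a_1,\dots,a_k\in\HH_+$, let $[a_1,\dots,a_k]$ be the sum of all tensors obtained by placing $a_1,\dots,a_k$ in distinct factors of $\HH(n)$ and $\vac$ in the others. It is zero for $k>n$, and it identifies $(\AN)_+$ with $\bigoplus_{k=1}^n\Sym^k\HH_+$. The vectors used in \cite{MPS} are
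\[
\omega_k(m_1,\dots,m_k)=[\alpha(-1-m_1)\cdots\alpha(-1-m_k)\vac].
\]
For $k\geq1$ we have
\begin{equation}\label{prod}
[a]_{-1}[b_1,\dots,b_k]=[a,b_1,\dots,b_k]+\sum_{j=1}^k[b_1,\dots,a_{-1}b_j,\dots,b_k],
\end{equation}
as in the description of enveloping algebras of pre-Lie algebras in \cite{OG}. It follows that iterated $(-1)$-products of vectors $[a]$ span $(\AN)_+$. The formula for the modes of an iterate then shows, by induction on the length, that $C(\AN)$ is spanned by $T\AN$ and the vectors \eqref{prod}.

Let $\QQ_n$ be the space of functionals $\phi$ on $\HH$ with $\phi(\vac)=0$ and $\phi(a)=\chi([a])$ for $a\in\HH_+$, where $\chi$ is a functional on $(\AN)_+/C(\AN)$. Since $\phi$ determines $\chi$, the weight $w$ part of $\QQ_n$ has dimension $g_n(w)$.

\begin{lem}\label{basic}
Let $\phi\in\QQ_n$ be nonzero.

(i) We have $\phi\circ T=0$, and $\phi\circ u_0\in\QQ_n$ for all $u\in\HH$.

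(ii) The functional $\phi$ is nonzero on some monomial of degree at most $n$.
\end{lem}
\begin{proof}
We have $T[a]=[Ta]$ and $[u]_0[a]=[u_0a]$, and the derivation $[u]_0$ preserves $C(\AN)$. This gives (i). For (ii), let $k$ be the least degree in which $\phi$ is nonzero, and let $a_1,\dots,a_k$ have degree one. Repeated use of \eqref{prod} gives $\chi([a_1,\dots,a_k])=(-1)^{k-1}(k-1)!\,\phi(a_1\cdots a_k)$. The left side vanishes if $k>n$.
\end{proof}

To construct elements of $\QQ_n$ we solve the recursion \eqref{prod}. Let $\OO_m$ be the ring of rational functions in $z_1,\dots,z_m$ with poles only on the diagonals. Let $\CT_{ij}F$ be the constant term of $F$ in $z_i-z_j$, with the variables other than $z_i$ held fixed.

\begin{lem}\label{mu}
There is a unique family of $S_m$-invariant linear forms $\mu$ on the translation invariant parts of $\OO_m$, $m\geq1$, such that $\mu(1)=1$ for $m=1$ and
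\begin{equation}\label{murec}
\mu(F)=-\sum_{j\neq i}\mu(\CT_{ij}F)\qquad(m\geq2,\ 1\le i\le m).
\end{equation}
It vanishes on homogeneous functions of nonzero degree.
\end{lem}
\begin{proof}
We must show that the right side of \eqref{murec} is the same for $i=1$ and $i=2$. This is clear for $m=2$. For $m\geq3$ we use induction and eliminate both $z_1$ and $z_2$, in the two possible orders. Constant terms in disjoint pairs of variables commute. So it suffices to show that $\CT_{2l}(\CT_{1l}+\CT_{12})$ is symmetric in the indices $1,2$ for $l\geq3$. Write $z_{ij}=z_i-z_j$. By the residue theorem, its antisymmetrization sends $F$ to
\[
\Res_{z_2=z_l}\Res_{z_1=z_2}F\Big(\frac1{z_{12}z_{2l}}-\frac1{z_{12}z_{1l}}-\frac1{z_{1l}z_{2l}}\Big)=0.
\]
The last assertion holds because $\CT_{ij}$ preserves degree.
\end{proof}

Let $\phi$ be a functional on $\HH$ of weight $w>0$ with $\phi\circ T=0$. Define
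\[
\chi_\phi(a_1,\dots,a_k)=\mu\big(\phi(Y(a_1,z_1)\cdots Y(a_k,z_k)\vac)\big).
\]
This is a symmetric form, and $\chi_\phi(a)=\phi(a)$. It is killed by $T$ acting as a derivation, and \eqref{murec} says that it vanishes on the right side of \eqref{prod}. We obtain the following.

\begin{lem}\label{converse}
If $\chi_\phi$ vanishes on $\Sym^k\HH_+$ for all $k>n$, then it defines a functional on $(\AN)_+/C(\AN)$, and $\phi\in\QQ_n$. This holds in particular when $w\le n$.
\end{lem}

Finally, we encode a functional $\phi$ on $\HH$ by the polynomial
\[
P_\phi(p_0,p_1,\dots)=\phi\Big(\exp\Big(\sum_{i\geq0}p_i\alpha(-i-1)\Big)\vac\Big).
\]
We give $p_i$ weight $i+1$ and write $p_i=\int y^i\,d\nu(y)$ for a formal measure $\nu$. Then $\phi\circ T=0$ if and only if $P_\phi$ is invariant under translations of $\nu$.

\section{Warmup: vectors with few fermions}

Let $\FF$ be the vertex superalgebra of two fermions with $\psi^+(z)\psi^-(y)\sim(z-y)^{-1}$. By the boson--fermion correspondence, $\psi^\pm=e^{\pm\alpha}$ and $\HH$ is the charge zero part of $\FF$, with $\alpha=\psi^+_{-1}\psi^-_{-1}\vac$. Let $\HH^{[j]}\subset\HH$ be the span of the fermionic monomials with at most $j$ factors of each sign. These spaces are $T$-stable, and all products of $\HH^{[i]}$ and $\HH^{[j]}$ lie in $\HH^{[i+j]}$.

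Let $E=\CC^n$, with basis $v_i$. The group $GL_n$ acts on $\FF(n)=\FF^{\otimes n}$ so that $\psi_i^+$ and $\psi_i^-$ transform like $v_i$ and $v_i^*$. The invariants of the group of monomial matrices form $\AN$. So $\WW=\FF(n)^{GL_n}$ is a subalgebra of $\AN$. It contains
\[
e_k:=\frac1{k!}[\alpha,\dots,\alpha]=\frac1{k!}\Big(\sum_i(\psi_i^+)_{-1}(\psi_i^-)_{-1}\Big)^k\vac .
\]
For a $GL_n$-module $U$ consider the $\WW$-module $L(U)=\operatorname{Hom}_{GL_n}(U,\FF(n))$ and put
\[
\bar L(U)=L(U)/\operatorname{span}\{u_{-1}x\mid u\in\WW_+,\ x\in L(U)\}.
\]
The operator $T$ acts on $\bar L(U)$. We view $\psi^+$ and $\psi^-$ as elements of $L(E)$ and $L(E^*)$.

\begin{lem}\label{fft}
(i) The algebra $\WW$ is strongly generated by the vectors $[b]$ with $b\in\HH^{[1]}\cap\HH_+$.

(ii) The space $\bar L(E^{\otimes r}\otimes E^{*\otimes s})$ is spanned by the coefficients of
\[
\psi^+(z_1)\cdots\psi^+(z_r)\psi^-(z_{r+1})\cdots\psi^-(z_{r+s})\vac .
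\]

(iii) The spaces $\bar L(E)$ and $\bar L(E^*)$ are spanned by the $T^k\psi^+$ and the $T^k\psi^-$, respectively, with $0\le k<n$.
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from the first fundamental theorem for $GL_n$ \cite{W}, by induction on the number of fermions. In (ii), contractions between an index of $E$ and an index of $E^*$ are produced by pairs of modes $\psi^+_k$, $\psi^-_{-k-1}$ with distinct large $k$.

For (iii), let $e_k'$ be the analogue of $e_k$ in the last $n-1$ factors. Since $e_k=\vac\otimes e_k'+\alpha\otimes e'_{k-1}$ and $T\psi^\pm=\pm\alpha(-1)\psi^\pm$, we get
\[
(e_k)_{-1}\psi_1^\pm=\psi^\pm\otimes e_k'\pm T(\psi^\pm\otimes e'_{k-1}).
\]
As $e_0'=\vac$ and $e'_n=0$, the vector $T^n\psi_1^\pm$ is a linear combination of the $T^{n-k}(e_k)_{-1}\psi^\pm_1$ with $1\le k\le n$. By equivariance, $T^n\psi^\pm$ vanishes in the quotient. Now use (ii).
\end{proof}

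We need two facts from \cite{FKRW}. First, $\WW$ is freely generated by vectors of weights $1,\dots,n$. Second, if $E_\kappa$ is the irreducible module of highest weight $\kappa$, then $\ch L(E_\kappa)=f_\kappa(q)\ch\WW$, where $\ch=\operatorname{tr}q^{L(0)}$ and
\[
f_\kappa(q)=q^{\frac12\sum\kappa_r^2}\prod_{r<s}\frac{1-q^{\kappa_r-\kappa_s+s-r}}{1-q^{s-r}}.
\]
By Weyl's formula, $f_\kappa$ is the character of $E_\kappa$ under the principal $\mathfrak{sl}_2$, shifted so that its center is at
\[
h_\kappa=\tfrac12\sum_r\kappa_r^2+\tfrac12\sum_{r<s}(\kappa_r-\kappa_s).
\]
So $f_\kappa(1)=\dim E_\kappa$, and the coefficient $d_\kappa$ of $q^{h_\kappa}$ is the dimension of the zero weight space of this $\mathfrak{sl}_2$.

\begin{prop}\label{few}
Let $j\geq1$. If $a\in\HH^{[j]}$ has weight greater than $j^2+j(n-1)$, then $[a]\in C(\AN)$.
\end{prop}
\begin{proof}
The bound increases with $j$, so we may take $a$ to be a monomial with exactly $j$ pairs. Write $U=E^{\otimes j}\otimes E^{*\otimes j}=\bigoplus m_\kappa E_\kappa$. If $m_\kappa\neq0$, the positive entries of $\kappa$ sum to at most $j$, and likewise for the negative entries in absolute value. Hence $h_\kappa\le j^2+j(n-1)$.

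We first claim that
\begin{equation}\label{fusion}
\dim\bar L(U)\le n^{2j},\qquad \dim\bar L(U)/T\bar L(U)\le\sum m_\kappa d_\kappa .
\end{equation}
Fix distinct numbers $\zeta_1,\dots,\zeta_{2j}$. For a functional $\chi$ on $\bar L(U)$, define a linear form $F_\chi$ on $L(E)^{\otimes j}\otimes L(E^*)^{\otimes j}$ by evaluating the rational function $\chi(Y(x_1,z_1)\cdots Y(x_{2j},z_{2j})\vac)$ at $z=\zeta$. If $F_\chi=0$, then all Taylor coefficients of these functions vanish, so $\chi=0$ by Lemma \ref{fft}(ii).

Insert a further field $Y(u,z)$ with $u\in\WW_+$. The resulting function of $z$ vanishes at infinity. Dividing it by $z-\zeta_r$ and using the residue theorem, we express $F_\chi(\cdots\otimes u_{-1}x_r\otimes\cdots)$ through values of $F_\chi$ on tensors of smaller weight. By Lemma \ref{fft}(iii) and induction on the weight, $F_\chi$ is determined by its values on the $n^{2j}$ tensors $T^{k_1}\psi^+\otimes\cdots\otimes T^{k_{2j}}\psi^-$ with all $k_r<n$. If $\chi\circ T=0$, the same induction shows that it suffices to know the values on a homogeneous basis of
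\[
\CC[T_1,\dots,T_{2j}]/(T_1^n,\dots,T_{2j}^n,\ T_1+\cdots+T_{2j}).
\]
The dimension of this quotient is the number of irreducible summands of $(\CC^n)^{\otimes 2j}$ under $\mathfrak{sl}_2$. All weights of this module are even, so that number is $\sum m_\kappa d_\kappa$. This proves \eqref{fusion}.

Next we compute $\bar f_\kappa=\ch\bar L(E_\kappa)$ for $m_\kappa\neq0$. Filter $L(E_\kappa)$ by giving $u^1_{-k_1}\cdots u^s_{-k_s}x$ the level $\sum\wt u^i+\wt x$ (compare \cite{Li2}). The associated graded space is a module over the polynomial ring on the negative modes of the free generators of $\WW$. This ring has Hilbert series $\ch\WW$, and the module is generated by a copy of $\bar L(E_\kappa)$. If the module is free on these generators, then $f_\kappa=\bar f_\kappa$. Otherwise the module of relations contains a free module of rank one. In that case $f_\kappa(q)\le\bar f_\kappa(q)-q^h$ for some $h$ and all $0<q<1$, so $f_\kappa(1)<\bar f_\kappa(1)$. Since $\sum m_\kappa f_\kappa(1)=n^{2j}$, the first inequality in \eqref{fusion} forces $\bar f_\kappa=f_\kappa$ for every such $\kappa$.

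It follows, by a telescoping sum, that the cokernel of $T$ on $\bar L(E_\kappa)$ has dimension at least $d_\kappa$ in weights up to $h_\kappa$. By the second inequality in \eqref{fusion}, there is no cokernel above $h_\kappa$. So $T$ maps onto the part of $\bar L(U)$ of weight greater than $j^2+j(n-1)$.

Evaluation at $\sum_iv_i^{\otimes j}\otimes v_i^{*\otimes j}$ is a map $L(U)\to\AN$. It commutes with $T$ and with the modes of $\WW$, and $[a]$ is in its image. Therefore $[a]$ is a sum of an element of $T\AN$ and of vectors $u_{-1}v$ with $u\in\WW_+$ and $v\in\AN$ homogeneous. Such a vector lies in $C(\AN)$ if $v$ has positive weight. If $v=\vac$, it lies in $C(\WW)\subset C(\AN)$, because its weight exceeds $n$.
\end{proof}

\section{Zero modes and modular forms}

Call a functional $\lambda$ on $\HH$ a \emph{trace} if $\lambda(u_0a)=0$ for all $u,a\in\HH$. We show that traces are detected by three pairs of fermions.

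For even $N\geq2$ let $q_N=\iint(y-y')^Nd\nu(y)d\nu(y')\in\CC[p_0,p_1,\dots]$. Let $\langle\,\cdot\,\rangle$ be the linear map $\HH\to\CC[t,c_2,c_4,\dots]$ whose generating series is $\exp(tp_0+\frac12\sum c_Nq_N)$. Its correlation functions are given by Wick's theorem, with mean $t$ and two-point function
\[
K(z)=z^{-2}+c_2z^2+c_4z^4+\cdots .
\]
Let $\mathcal M=\CC[G_4,G_6]$ be the ring of modular forms of level one. The Weierstrass function is $\wp(z)=z^{-2}+\sum_{N}(N+1)G_{N+2}z^N$.

\begin{lem}\label{traces}
Every homogeneous trace has the form $\lambda=\Lambda\circ\langle\,\cdot\,\rangle$, where $K=\wp$ and $\Lambda$ is a homogeneous functional on $\mathcal M[t]$.
\end{lem}
\begin{proof}
Put $\ell(x)=\sum p_ix^i/i!$. For odd $m$, the zero mode of $(T^{m-1}\alpha)_{-1}\alpha$ is twice the derivation $T^i\alpha\mapsto T^{i+m}\alpha$ of the polynomial ring $\HH$. So $P_\lambda$ is killed by the vector fields $\xi_m\colon\ell\mapsto x^m\ell$. In other words, it is invariant under $\ell\mapsto e^h\ell$ for every odd series $h$. Where $p_0\neq0$, such a transformation makes $\ell$ even, and $\ell(x)\ell(-x)=p_0^2+\sum q_Nx^N/N!$ is unchanged. Hence $P_\lambda\in\CC[p_0^{\pm1},q_2,q_4,\dots]$. The $q_N$ remain algebraically independent modulo $p_0$, since the last variable in $q_N$ is then $p_{N-1}$. So no negative power of $p_0$ occurs. Thus $\lambda=\Lambda\circ\langle\,\cdot\,\rangle$ for a unique functional $\Lambda$ on $\CC[t,c_2,c_4,\dots]$.

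Now take $u=\alpha(-1)^3\vac$, for which $u_0\alpha=3T(\alpha(-1)^2\vac)$. Apply $\lambda\circ u_0=0$ to $\alpha(z_1)\cdots\alpha(z_k)\vac$ and use Wick's theorem. The terms in which the quadratic field is contracted at most once cancel. With $K_{ij}=K(z_i-z_j)$ we are left with
\begin{equation}\label{fay}
\sum_{i<j<l}\Lambda\Big(\Theta(z_i,z_j,z_l)\Big\langle\prod_{r\neq i,j,l}\alpha(z_r)\vac\Big\rangle\Big)=0,
\end{equation}
where
\[
\Theta=\partial_1(K_{12}K_{13})+\partial_2(K_{12}K_{23})+\partial_3(K_{13}K_{23}).
\]
Expanding at $z_1=z_2$ shows that the symmetric, odd function $\Theta$ has no poles, and that
\[
\Theta(z,z,0)=\tfrac16\big(K'''(z)-12K(z)K'(z)\big).
\]
By induction on $k$, the identity \eqref{fay} also holds when the product is normally ordered. In generating form this reads
\[
\iiint\Xi\,d\nu(z_1)d\nu(z_2)d\nu(z_3)=0,\qquad \Xi:=\Lambda\big(\Theta\, e^{tp_0+\frac12\sum c_Nq_N}\big).
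\]
Here $\Xi$ is a symmetric, odd, translation invariant polynomial in $z_1,z_2,z_3$ with coefficients in $\CC[p_0,q_2,q_4,\dots]$.

The field $\xi_m$ kills these coefficients, so applying it replaces $\Xi$ by $(\partial_1^m+\partial_2^m+\partial_3^m)\Xi$. Modulo $\partial_1+\partial_2+\partial_3$, the symmetric constant coefficient operators are the polynomials in the elementary ones $\epsilon_2,\epsilon_3$. The power sum of degree $2k+3$ is $\pm(2k+3)\epsilon_2^k\epsilon_3$ modulo $\epsilon_3^2$. By induction on the degree, the odd power sums generate every monomial divisible by $\epsilon_3$, and hence every symmetric operator of odd degree. If $\Xi\neq0$, choose such an operator $\mathcal D$, of the same degree as $\Xi$, with $\mathcal D\Xi\neq0$. Then $\mathcal D\Xi$ is independent of the $z_i$, and we get $p_0^3\,\mathcal D\Xi=0$, a contradiction.

So $\Xi=0$, and $\Lambda$ kills the ideal generated by the coefficients of $K'''-12KK'$. The coefficient of $z^{N-3}$ is $(N-2)(N-4)(N+3)c_N$ plus a polynomial in the earlier $c_i$. So the quotient by this ideal is generated by $t,c_2,c_4$. Since $\wp'''=12\wp\wp'$, the quotient is $\mathcal M[t]$.
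\end{proof}

We use the following theorem, which goes back to Rankin \cite{Ra} and is proved in \cite{KZ}; see \cite{BI} for an elementary proof. \emph{The space $\mathcal M$ is spanned by $1$, the $G_k$ and the products $G_kG_l$, for even $k,l\geq4$.}

\begin{prop}\label{detect}
A homogeneous trace that vanishes on $\HH^{[3]}$ is zero.
\end{prop}
\begin{proof}
Let $\Lambda$ be as in Lemma \ref{traces} and put $\Lambda_r(f)=\Lambda(t^rf)$ for $f\in\mathcal M$. Suppose that $\Lambda\neq0$, and take the least $r$ with $\Lambda_r\neq0$. Let $\sigma$ be the Weierstrass sigma function and $s=x_1+x_2-y_1-y_2$. Wick's theorem gives
\begin{multline*}
\big\langle\psi^+(x_1)\psi^-(y_1)\psi^+(x_2)\psi^-(y_2)\,\partial\alpha(z)\vac\big\rangle\\
=\pm e^{ts}\,\frac{\sigma(x_1-x_2)\sigma(y_1-y_2)}{\prod_{i,j}\sigma(x_i-y_j)}\sum_{i=1}^2\big(\wp(z-y_i)-\wp(z-x_i)\big).
\end{multline*}
By assumption $\Lambda$ kills this expression. Divide the resulting identity of rational functions by $s^r$, and set $(x_1,x_2,y_1,y_2)=(0,-a-b,-a,-b)$, so that $s=0$. The quotient of sigma functions becomes $\wp(a)-\wp(b)$. Therefore
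\[
\Lambda_r\Big(\big(\wp(a)-\wp(b)\big)\big(g(z+b)-g(z)\big)\Big)=0,\qquad g(z)=\wp(z)-\wp(z+a).
\]
The coefficient of $b^{-1}$ shows that $\Lambda_r(\wp'(z))$ is constant. It is odd, so it vanishes, and $\Lambda_r$ kills $1$ and all $G_k$. Consequently $R(a,z)=\Lambda_r(\wp(a)\wp'(z))$ is a polynomial, and the coefficient of $b$ gives $R(a,z)=R(a,z+a)$. So $R$ is independent of $z$. It is odd in $z$, so it vanishes, and $\Lambda_r$ kills all $G_kG_l$. Rankin's theorem gives $\Lambda_r=0$, a contradiction.
\end{proof}

\section{The upper bound}

For $\phi\in\QQ_n$ and $m\geq0$ put $\phi_m(a,b)=\phi((T^ma)_{-1}b)$. This is $m!$ times the coefficient of $z^m$ in $\phi(Y(a,z)b)$. Since $\phi\circ T=0$,
\begin{equation}\label{rules}
\phi_m(Ta,b)=\phi_{m+1}(a,b)=-\phi_m(a,Tb),\qquad \phi_m(a,b)=(-1)^m\phi_m(b,a).
\end{equation}
Skew-symmetry gives $u_0\alpha=T\mathsf Eu$, where
\[
\mathsf Eu=\sum_{i\geq0}\frac{(-T)^i}{(i+1)!}\alpha(i+1)u\equiv\alpha(1)u\pmod{T\HH}.
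\]
As $u_0$ is a derivation, we obtain
\begin{equation}\label{move}
(\phi\circ u_0)_m(a,\alpha)=\phi_m(u_0a,\alpha)-\phi_{m+1}(a,\mathsf Eu).
\end{equation}
Note that $\alpha(1)=\partial/\partial\alpha(-1)$ is surjective and locally nilpotent on $\HH$.

\begin{lem}\label{twopoint}
For every $\phi\in\QQ_n$ and every $m\geq4n+12$ we have $\phi_m=0$.
\end{lem}
\begin{proof}
Fix $w$, and let $\QQ'$ be the part of $\QQ_n$ of weight at most $w$. By Lemma \ref{basic} it is stable under $\phi\mapsto\phi\circ u_0$. Let $N\geq0$ be the least integer such that $\phi_m(\,\cdot\,,\alpha)=0$ for all $m>N$ and all $\phi\in\QQ'$.

By \eqref{move}, $\phi_m(a,\mathsf Eu)=0$ for $m\geq N+2$. If $\phi_{m+1}=0$, then \eqref{rules} shows that $\phi_m(a,\mathsf Eu)=\phi_m(a,\alpha(1)u)$. Since $\phi_m=0$ for large $m$ and $\alpha(1)$ is surjective, downward induction gives
\begin{equation}\label{top}
\phi_m=0\qquad(m\geq N+2,\ \phi\in\QQ').
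\end{equation}
It remains to prove $N\le4n+10$. We may assume $N\geq1$.

Choose a homogeneous $\phi\in\QQ'$ of least weight such that $\lambda=\phi_N(\,\cdot\,,\alpha)$ is nonzero. We claim that $\lambda$ is a trace. By \eqref{rules} we have $\lambda\circ T=0$, so the form $B(u,a)=\lambda(u_0a)$ is skew-symmetric. If $\wt u\geq2$, then $\phi\circ u_0$ has smaller weight than $\phi$. Hence \eqref{move} and \eqref{top} give
\[
B(u,a)=\phi_{N+1}(a,\alpha(1)u).
\]
This also holds for $\wt u\le1$, where both sides vanish. Using \eqref{rules} we find
\[
B(u,\alpha(1)a)=(-1)^{N+1}B(a,\alpha(1)u)=(-1)^NB(\alpha(1)u,a).
\]
Given $u$ and $a$, choose $k$ with $\alpha(1)^ku=0$ and write $a=\alpha(1)^ka'$. Then $B(u,a)=\pm B(\alpha(1)^ku,a')=0$, which proves the claim.

By Proposition \ref{detect} there is a homogeneous $a\in\HH^{[3]}$ with $\lambda(a)\neq0$. It has positive weight because $N\geq1$. So $\phi$ is nonzero on $(T^Na)_{-1}\alpha\in\HH^{[4]}$, a vector of weight at least $N+2$. Proposition \ref{few} with $j=4$ gives $N+2\le4n+12$.
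\end{proof}

\begin{thm}\label{upper}
The orbifold $\HH(n)^{S_n}$ is strongly generated by the vectors $\omega_k(m_1,\dots,m_k)$ with
\[
1\le k\le n,\qquad m_1+\cdots+m_k\le8n+22 .
\]
In particular, $\beta_n\le9n+22$.
\end{thm}
\begin{proof}
Let $\phi\in\QQ_n$ be nonzero of weight $w$, and let $k$ be the least degree in which it is nonzero. Then $k\le n$ by Lemma \ref{basic}. It suffices to show that $d:=w-k\le8n+22$, for then no nonzero element of $\QQ_n$ vanishes on all the listed monomials.

The polynomial $f=\phi({:}\alpha(z_1)\cdots\alpha(z_k){:}\,\vac)$ is nonzero and homogeneous of degree $d$. Choose a monomial $z_1^{n_1}\cdots z_k^{n_k}$ that occurs in it. As in the Combinatorial Nullstellensatz \cite{Al}, its coefficient is obtained by applying, for each $i$, a divided difference of order $n_i$ in $z_i$. Take the $n_i+1$ nodes at $0$ and $1$, distributed as evenly as possible. Only derivatives of order at most $n_i/2$ in $z_i$ are then involved. So there are a point $\varepsilon\in\{0,1\}^k$ and a multi-index $\gamma$ such that $|\gamma|\le d/2$ and $\partial^\gamma f(\varepsilon)\neq0$.

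Let $a$ be the monomial formed from the $T^{\gamma_i}\alpha$ with $\varepsilon_i=1$, and $b$ the monomial formed from the others. Terms of $Y(a,z)b$ that contain a contraction have degree less than $k$, so
\[
\phi(Y(a,z)b)=\partial^\gamma f(z\varepsilon)=z^{d-|\gamma|}\,\partial^\gamma f(\varepsilon).
\]
Thus $\phi_{d-|\gamma|}\neq0$. Lemma \ref{twopoint} gives $d/2\le d-|\gamma|\le4n+11$.
\end{proof}

\section{The lower bound}

Our functionals are built from the translation invariant polynomial of weight four
\[
\delta=12(p_0p_2-p_1^2)-p_0^4 ,
\]
which vanishes when $\nu$ is Lebesgue measure on an interval. We show that if a high power of $\delta$ divides $P_\phi$, then $\chi_\phi$ vanishes on long products.

\subsection{Brackets}

For $F\in\OO_m$, the symbol $\int F\,d\nu(z_1)\cdots d\nu(z_m)$ stands for the average of $F$ over $S_m$. Products of symbols are formed in disjoint sets of variables. In this way polynomials in the $p_i$ are sums of symbols, and $\mu$ can be applied to every translation invariant symbol with at least one variable. Put
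\[
e^X=\sum_{k\geq0}\frac1{k!}\int\alpha(y_1)\cdots\alpha(y_k)\,d\nu(y_1)\cdots d\nu(y_k),
\]
where the products are not normally ordered, so that their matrix coefficients are rational functions. Let $\pi$ be the linear form on $\FF$ that takes the sum of the coefficients of the lowest weight vectors $e^{r\alpha}$, $r\in\mathbb Z$. Then $\pi\circ T=0$.

Let $a_1,\dots,a_m\in\FF$ be homogeneous. Let $R\in\OO_m[p_0,p_1,\dots]$ be divisible by $\delta$ and invariant under simultaneous translation of $\nu$ and the $z_j$. Define the \emph{bracket with $m$ points}
\[
\{R\mid a_1,\dots,a_m\}=\mu\Big(\int R\;\pi\big(Y(a_1,z_1)\cdots Y(a_m,z_m)e^X\vac\big)\,d\nu(z_1)\cdots d\nu(z_m)\Big).
\]
Each factor $\alpha(y_i)$ lowers the degree by one, so only finitely many terms of $e^X$ contribute. Permuting the points changes a bracket by at most a sign. We say that the bracket has \emph{order} at least $N$ and \emph{cost} at most $c$ if $R$ is $\delta^N$ times a sum of terms
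\[
\text{polynomial}\Big/\prod_{i<j}(z_i-z_j)^{e_{ij}},\qquad e_{ij}\geq0,\qquad \sum e_{ij}+\sum\wt a_j\le c .
\]

\begin{lem}\label{base}
Brackets with no points vanish.
\end{lem}
\begin{proof}
We may assume $R=P_\phi$ with $\phi$ of weight $w$. We have $\phi(e^X\vac)=P_\phi\,\pi(e^X\vac)$, so the bracket equals $\chi_\phi(\alpha,\dots,\alpha)/w!$. Take any $n\geq w$. By Lemma \ref{converse}, this number is the value at $e_w$ of a functional on $(\AN)_+/C(\AN)$. By Lemma \ref{fft}(i), $e_w\equiv[b]$ modulo $C(\AN)$ for some $b\in\HH^{[1]}$, so the value is $\phi(b)$. But $\phi$ vanishes on $\HH^{[1]}$. Indeed, $(x-y)\phi(\psi^+(x)\psi^-(y)\vac)$ is the value of $P_\phi$ at $p_i=(x^{i+1}-y^{i+1})/(i+1)$, and $\delta$ vanishes there.
\end{proof}

Now let $K$ be a coefficient of the above kind in the variables $z,z_1,\dots,z_m$, let $\mathbf a=(a_1,\dots,a_m)$, and let $b\in\{\vac,\alpha,\psi^\pm\}$. Consider the function
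\begin{equation}\label{integrand}
K\;\pi\big(Y(b,z)Y(a_1,z_1)\cdots Y(a_m,z_m)e^X\vac\big).
\end{equation}
Take its residue at $z=z_j$, or the coefficient of $z^{-1}$ in its expansion at infinity. Then integrate over $z_1,\dots,z_m$ and apply $\mu$. Denote the results by $\Res_j(K,b)$ and $\Res_\infty(K,b)$, and put $\CT_j(K,b)=\Res_j(K/(z-z_j),b)$. These are finite sums of brackets with $m$ points, with the following properties.

\begin{enumerate}
\item[(a)] They preserve divisibility by $\delta^N$.
\item[(b)] The operations $\Res_j$ and $\CT_j$ change no entry other than $a_j$. If $\{K\mid b,\mathbf a\}$ has cost at most $c$, their terms have cost at most $c-1$ and $c$, respectively.
\item[(c)] In $\Res_\infty$, the entry $b$ and all poles involving $z$ disappear, no new poles appear, and each $a_j$ is replaced by a vector of no larger weight.
\end{enumerate}
Part (a) is clear. For (b), a factor $(z-z_j)^{i-e}$ produces the mode $b_{i-e}$, of weight $\wt b+e-i-1$. Expanding the other factors to order $i$ in $z-z_j$ raises their total pole order by at most $i$. For (c), the creation modes in $Y(b,z)$ are killed by $\pi$, and we commute the modes $\alpha(i)$, $i\geq0$, to the right. They act on the $a_j$, with integer powers of the $z-z_j$ as coefficients. On $e^X$ they produce $\exp(\mp\int(z-y)^{-1}d\nu(y))$ for $b=\psi^\pm$, and $\int(z-y)^{-2}d\nu(y)$ for $b=\alpha$. These expressions depend only on differences, and their coefficients at $z=\infty$ are polynomials in the $z_j$ and $p_i$.

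Put $D(z)=\sum_{i\geq0}z^i\,\partial/\partial p_i$. It preserves translation invariance and lowers the order by at most one.

\begin{lem}\label{ward}
Let $K$ be divisible by $\delta^2$ in \eqref{w3} and \eqref{w4}, and by $\delta$ in \eqref{w1} and \eqref{w2}. Then
\begin{align}
\{K\mid\psi^\pm,\mathbf a\}&=\pm\sum_j\Res_j(K,\psi^\pm)\mp\Res_\infty(K,\psi^\pm),\label{w1}\\
\{\partial_zK\mid\vac,\mathbf a\}&=\Res_\infty(K,\alpha)-\sum_j\Res_j(K,\alpha),\label{w2}\\
\{(1+D(z)\mp\partial_z)K\mid\psi^\pm,\mathbf a\}&=-\sum_j\CT_j(K,\psi^\pm),\label{w3}\\
\{K\mid\alpha,\mathbf a\}+\{(1+D(z))K\mid\vac,\mathbf a\}&=-\sum_j\CT_j(K,\vac).\label{w4}
\end{align}
\end{lem}
\begin{proof}
Since $\psi^\pm_{-1}\alpha=0$, we have
\[
\psi^\pm(z)\alpha(y)=\mp\frac{\psi^\pm(y)}{z-y}+O(z-y),\qquad \alpha(z)\alpha(y)=\frac1{(z-y)^2}+O(1).
\]
The first two identities are the residue theorem for \eqref{integrand}. The left sides come from the residues at the variables of $e^X$.

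For the last two, apply \eqref{murec} to the variable $z$ in $\{K\mid b,\mathbf a\}$, with $b=\psi^\pm$ or $b=\vac$. The constant terms at the $z_j$ give $\CT_j(K,b)$. Those at the variables contained in the $p_i$ give $\{D(z)K\mid b,\mathbf a\}$. Those at the variables of $e^X$ give $\mp\{\partial_zK\mid\psi^\pm,\mathbf a\}$ in the first case and $\{K\mid\alpha,\mathbf a\}$ in the second.
\end{proof}

\begin{prop}\label{vanish}
A bracket of order at least $N$ and cost at most $c$ vanishes if $N>c$.
\end{prop}
\begin{proof}
Call a bracket \emph{good} if it satisfies the hypothesis. We may assume that the $a_j$ are fermionic monomials, and that $a_1\neq\vac$ unless all entries equal $\vac$. We use lexicographic induction on the number $m$ of points, the number of entries different from $\vac$, and $\wt a_1$. Lemma \ref{base} covers $m=0$. There are four cases.

\emph{Case 1: some entry is $\psi^\pm$.} By \eqref{w1} and (a)--(c), the bracket is a sum of good brackets with $m-1$ points.

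\emph{Case 2: $a_1=\alpha$.} Here $c\geq1$, so $N\geq2$. Apply \eqref{w4} with $z$ as the first point. The right side consists of good brackets with $m-1$ points. The second bracket on the left has order at least $N-1$ and cost at most $c-1$, and it has one more entry equal to $\vac$.

\emph{Case 3: $a_1=\psi^\pm_{-k-1}a'$ with $k\geq1$.} Again $N\geq2$. Put $K=(z-z_1)^{-k}R$ and $\mathbf a=(a',a_2,\dots,a_m)$. Then $\{K\mid\psi^\pm,\mathbf a\}$ has cost at most $c$. Substituting \eqref{w1} into \eqref{w3}, with $K'=(1+D(z))K$, gives
\begin{multline*}
\sum_j\big(\CT_j(K,\psi^\pm)-\Res_j(\partial_zK,\psi^\pm)\big)\pm\sum_j\Res_j(K',\psi^\pm)\\
\mp\Res_\infty(K'\mp\partial_zK,\psi^\pm)=0 .
\end{multline*}
The terms of the first sum have order at least $N$ and cost at most $c$. All other terms have order at least $N-1$ and cost at most $c-1$. For $\Res_\infty$ this uses $\wt a'=\wt a_1-k-\frac12\le\wt a_1-1$. So every term is good.

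The term $j=1$ of the first sum is $(k+1)\{R\mid a_1,\dots,a_m\}$. In every other term the first entry has weight less than $\wt a_1$. If $a_j=\vac$ with $j\neq1$, then there is no pole at $z=z_j$. So this entry changes only in $\CT_j(K,\psi^\pm)$, where it becomes $\psi^\pm$, and that term vanishes by Case 1. All remaining terms vanish by induction.

These cases cover every monomial $a_1\neq\vac$, since the only such monomials in the modes $\psi^\pm_{-1}$ are $\psi^\pm$ and $\pm\alpha$.

\emph{Case 4: all entries are $\vac$.} If $m=1$, then $\int R\,d\nu(z_1)$ is a polynomial in the $p_i$ divisible by $\delta$, and Lemma \ref{base} applies. Let $m\geq2$ and let $\bar z$ be the mean of the $z_j$. By translation invariance, $R$ is a sum of products $\rho\,P$. Here $P$ is a polynomial in the moments $\int(y-\bar z)^id\nu(y)$ and is divisible by $\delta^N$, while $\rho$ is a function of the differences $z_i-z_j$ with total pole order at most $c$.

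The differences along a cycle satisfy a linear relation. Using it, we can remove cycles from the set of poles without increasing the total pole order. So we may assume $\rho=\prod_{\eta\in\Gamma}z_\eta^{n_\eta}$, where $\Gamma$ is a spanning tree on $\{1,\dots,m\}$ and $z_\eta$ is the difference along the edge $\eta$.

Suppose that all $n_\eta=-1$. The symmetrization of $\rho$ has at most simple poles, and so by symmetry has none. It has negative degree, so it is zero. As $P$ is symmetric in the $z_j$, the bracket vanishes.

Otherwise $\rho=\partial\rho'/\partial z_\eta$ for some edge $\eta$, where $\rho'$ has total pole order at most $c$. In the coordinates $(\bar z,(z_\eta)_{\eta\in\Gamma})$ we have $\partial/\partial z_\eta=\sum\gamma_i\partial_{z_i}$ with constants $\gamma_i$, and this operator kills $P$. So $\rho P=\sum\gamma_i\partial_{z_i}(\rho'P)$. Apply \eqref{w2} to each summand. By (a)--(c) we obtain good brackets with $m-1$ points.
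\end{proof}

\subsection{Generators above weight $n$}

\begin{lem}\label{length}
Let $\phi$ have weight $w$, and suppose that $P_\phi$ is translation invariant and divisible by $\delta^N$, with $N\geq1$. Then $\chi_\phi$ vanishes on $\Sym^k\HH_+$ for $k>w-\frac23N$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{small}
\chi_\phi(a_1,\dots,a_m,\alpha,\dots,\alpha)=0\qquad\text{if }\ \sum\wt a_j<N .
\end{equation}
Only one number of entries $\alpha$ is compatible with the weight $w$. Up to a factorial, the left side is therefore $\mu$ applied to $\int\phi(Y(a_1,z_1)\cdots Y(a_m,z_m)e^X\vac)\prod d\nu(z_j)$. We have $\phi=\pi\circ P_\phi(\alpha(1),\frac12\alpha(2),\frac13\alpha(3),\dots)$ on $\HH$. Commuting these modes to the right produces the brackets obtained by expanding
\[
\exp\Big(\sum_{j=1}^m\sum_{l\geq1}\frac1{l!}D^{(l-1)}(z_j)\,\alpha(l)^{(j)}\Big)P_\phi\otimes a_1\otimes\cdots\otimes a_m .
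\]
Here $D^{(l-1)}$ is the $(l-1)$-st derivative of $D(z)$, and $\alpha(l)^{(j)}$ acts on $a_j$. Each derivative of $P_\phi$ lowers the order by at most one and the cost by at least one. So Proposition \ref{vanish} gives \eqref{small}.

Let $k$ be the largest integer such that $\chi_\phi$ is nonzero on $\Sym^k\HH_+$. By maximality and \eqref{prod}, its restriction to $\Sym^k\HH_+$ is killed by $\alpha(-1)$ acting as a derivation. It is also killed by $T$. Among the products of $k$ monomials on which $\chi_\phi$ is nonzero, choose one with the fewest factors of weight two.

Suppose that it has such a factor. That factor is $\theta\alpha$, with $\theta=T$ or $\theta=\alpha(-1)$. Replace it by $\alpha$ and apply the derivation $\theta$. The result is a positive multiple of the chosen product, plus products with fewer factors of weight two. This contradicts the choice.

So the product consists of copies of $\alpha$ and of vectors $a_1,\dots,a_m$ of weight at least three. By \eqref{small},
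\[
N\le\sum\wt a_j\le\tfrac32\sum(\wt a_j-1)=\tfrac32(w-k).\qedhere
\]
\end{proof}

Let $\mathsf p(w)$ be the number of partitions of $w$.

\begin{thm}\label{lower}
(i) We have $g_n(1)=1$, and $g_n(w)=\mathsf p(w)-\mathsf p(w-1)$ for $2\le w\le n$.

(ii) Every minimal strong generating set of $\HH(n)^{S_n}$ contains a vector of each weight $w$ with $1\le w\le(6n+2)/5$. In particular, $\beta_n\geq\lfloor(6n+2)/5\rfloor$.
\end{thm}
\begin{proof}
By Lemmas \ref{basic} and \ref{converse}, $g_n(w)=\dim\HH_w/T\HH_{w-1}$ for $w\le n$. The operator $T$ is injective on $\HH_+$, which gives (i), and also (ii) for $w\le n$.

For $n<w\le(6n+2)/5$ put $N=\lfloor\frac32(w-n-1)\rfloor+1$. Then $4N\le6(w-n)-2\le w$. Define $\phi$ by $P_\phi=\delta^Np_0^{\,w-4N}$. Since $w-\frac23N<n+1$, Lemmas \ref{length} and \ref{converse} show that $\phi$ is a nonzero element of $\QQ_n$ of weight $w$.
\end{proof}

Theorems \ref{upper} and \ref{lower} prove \eqref{main}. They also determine the order of growth of the logarithm of the number of generators.

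\begin{cor}
A minimal strong generating set of $\HH(n)^{S_n}$ has at least $\mathsf p(n)$ and at most $\mathsf p(9n+22)$ elements. For $n\geq4$ the orbifold is not freely generated.
\end{cor}
\begin{proof}
Sum the numbers $g_n(w)\le\dim\HH_w/T\HH_{w-1}$, using equality for $w\le n$ and Theorem \ref{upper}. For $n\geq4$ we have $\mathsf p(n)>n$. The character of a vertex algebra freely generated by more than $n$ vectors grows faster, as $q\to1^-$, than that of $\HH(n)$.
\end{proof}

\section{Future work}

\begin{enumerate}
\item We do not know whether $\beta_n/n$ converges. By \eqref{main}, its limit points lie in $[6/5,9]$. The numbers $g_n(w)$ for $w>n$ also remain to be determined.

\item The reduction to traces in Lemma \ref{twopoint} uses little about $\HH$ beyond the surjectivity and local nilpotency of $\alpha(1)$. It would be interesting to find analogues of Propositions \ref{few} and \ref{detect} for other vertex algebras containing a Heisenberg vector, such as lattice and affine vertex algebras.
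\end{enumerate}

\end{document}
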